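\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts}
\usepackage[onehalfspacing]{setspace}
\usepackage[margin=1.25in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tow}{tow}

\begin{document}

\title{Posterior Probabilities:\\ Agreement and Consensus in One Round}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Alice and Bob are Bayesians with a common prior. Each observes a private
signal and computes the posterior probability of an event $\Gamma$. Neither
knows the other's posterior, although each can reason about it in
advance.\footnote{Hart and Rinott (2020), our starting point, study such
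reasoning. They show that an agent who knows that $\Gamma$ holds expects
another agent's posterior of $\Gamma$ to be higher, in the likelihood ratio
order, than that agent herself does. Here reasoning about the other's
posterior is used to remove the difference between the two agents.} How much
talk does it take to bring the two posteriors together?

The classical answer is a dialogue. Alice states her opinion, Bob revises his
and states it, Alice revises hers, and so on. This ends in agreement, and an
accuracy of $\varepsilon$ is reached within order $1/\varepsilon^{2}$ turns,
however complicated the signals are. In some examples such a dialogue needs
almost that many turns.\footnote{Aumann (1976) proved that commonly known
posteriors are equal, and Geanakoplos and Polemarchakis (1982) that the
dialogue reaches them; for more agents see Parikh and Krasucki (1990). The
bound and the examples are due to Aaronson (2005). Collina, Goel, Gupta, and
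Roth (2025) obtain similar bounds under calibration assumptions.} Going back
and forth looks unavoidable, since whatever Bob says last may give a new
meaning to something that only Alice knows.

We show that it can be avoided. For every prior and all signals, \emph{it
suffices that Alice speak once and that Bob then state his posterior}. The
length of Alice's statement is polynomial in $1/\varepsilon$ and does not
depend on the prior or on the number of signals. A polynomial length is also
necessary.

Now let $N$ agents sit at a table and speak in turn, once each, with everybody
listening. They too can always reach a consensus with statements of bounded
length. Our main result identifies the order of that length: it is \emph{a
tower of $N-2$ exponentials on a polynomial in $1/\varepsilon$}. Thus the cost
is polynomial for two agents, exponential for three, doubly exponential for
four, and so on, and no way of choosing the statements saves an exponential.
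The tower is due to the statements being public. If the agents report privately
to the last speaker, a polynomial length suffices for every $N$.

These results concern a single round. We do not settle the question of
Aaronson (2005) on the least number of bits when the number of rounds is
unrestricted.

\section{Agreement\label{s:agreement}}

There is a finite set $\Theta$ of states, a common prior on $\Theta$, and an
event $\Gamma\subset\Theta$. Agent $i=1,\dots,N$, where $N\geq2$, observes a
signal $s_i$ in a finite set $S_i$. The joint distribution of the signals given
the state is arbitrary. We call these data an \emph{information structure}.

$\bullet$ In a \emph{round} the agents speak in the order $1,\dots,N$. Agent
$i$ makes a public statement $M_i\in\{0,1\}^{\ell_i}$, by a commonly known rule
that depends on $s_i$ and on the earlier statements. The rules may use private
randomization, as well as a public random variable $M_0$ that is independent of
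the state and the signals. The \emph{record} is $M=(M_0,M_1,\dots,M_N)$, the
\emph{length} of the round is $\ell_1+\dots+\ell_N$, and the final posterior of
agent $i$ is
\[
Q_i=\Prob(\Gamma\mid s_i,M).
\]

$\bullet$ For $0<\varepsilon,\delta<1$, a round reaches
\emph{$(\varepsilon,\delta)$-consensus} if there is a number $Z$, determined by
the record, such that
\[
\Prob(|Q_i-Z|>\varepsilon)\leq\delta\quad\text{for every }i.
\]

The rules may depend on the information structure; the bounds on the length
will not. The rounds that we construct use no randomization. In all of them $Z$
is the last speaker's posterior \emph{rounded} to the nearest point of the grid
\[
G=\left\{\frac{1}{2k},\frac{3}{2k},\dots,\frac{2k-1}{2k}\right\},
\qquad k=\lceil 1/\varepsilon\rceil\leq 2/\varepsilon ,
\]
with ties broken downward. Rounding moves a number by at most $\varepsilon/2$.

We start with Alice (agent 1) and Bob (agent 2).

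\begin{proposition}\label{p:two}
For every information structure with two agents there is a round that reaches
$(\varepsilon,\delta)$-consensus, in which Alice uses at most
$4/(\delta\varepsilon^{3})$ bits and Bob states his rounded posterior.
\end{proposition}

The idea is that Alice raises her objections in advance. For each number that
Bob might announce, she says whether, having heard it, she would find it too
low, too high, or acceptable. This changes Bob's posterior, and hence what his
announcement would tell her, and so she may have new objections. She lists
these as well. All of this can be worked out without hearing from Bob, and the
following lemma shows that the list is short.\footnote{Aaronson (2005) measures
the progress of a dialogue by the second moment of the posterior. Refining a
partition until no test raises such a quantity is the method of the regularity
lemmas (see Frieze and Kannan 1999) and of multicalibration (H\'ebert-Johnson,
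Kim, Reingold, and Rothblum 2018). The closest use of it that we know is by
Bedaywi, Emmons, Haghtalab, and Russell (2026), who replace a short interactive
protocol by one summary from each agent. Their summaries preserve the payoff of
a decision, which is a different requirement from agreement of the final
posteriors.}

\begin{lemma}\label{l:gain}
Let $\mathcal F\subseteq\mathcal F'$ and $\mathcal G$ be $\sigma$-fields, and
put $B=\Prob(\Gamma\mid\mathcal F)$, $B'=\Prob(\Gamma\mid\mathcal F')$, and
$Q=\Prob(\Gamma\mid\mathcal G)$. Let $Z$ be $\mathcal G$-measurable with
$|Z-B|\leq\varepsilon/2$. Define the \emph{objection} $D$ to be $1$ if
$Q>Z+\varepsilon$, to be $-1$ if $Q<Z-\varepsilon$, and to be $0$ otherwise. If
$D$ is $\mathcal F'$-measurable, then
\[
\Var B'-\Var B\geq\frac{\varepsilon^{2}}{4}\,\Prob(|Q-Z|>\varepsilon).
\]
\end{lemma}

\begin{proof}
Let $p=\Prob(D\neq0)=\E[D^2]$. Since $D$ is measurable with respect to both
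$\mathcal F'$ and $\mathcal G$, we have
$\E[B'D]=\E[\mathbf 1_\Gamma D]=\E[QD]$. Therefore
\[
\E[(B'-B)D]=\E[(Q-Z)D]+\E[(Z-B)D]\geq\varepsilon p-\frac{\varepsilon}{2}p
=\frac{\varepsilon}{2}p .
\]
The Cauchy--Schwarz inequality gives $\E[(B'-B)^2]\geq\varepsilon^2p/4$. The
left-hand side equals $\Var B'-\Var B$, because $B=\E[B'\mid\mathcal F]$.
\end{proof}

\bigskip

\begin{proof}[Proof of Proposition \ref{p:two}]
We build Alice's statement $M_1$, a function of $s_1$, in steps, starting from
the empty statement. Given the current $M_1$, let
$B=\Prob(\Gamma\mid s_2,M_1)$ and let Bob state its rounded value $Z$. Then
$Q_2=B$ is always within $\varepsilon/2$ of $Z$, and
$Q_1=\Prob(\Gamma\mid s_1,Z)$. If $\Prob(|Q_1-Z|>\varepsilon)\leq\delta$, stop.

Otherwise, write Alice's objection as $D=d(s_1,Z)$, with $d=0$ on pairs of
probability zero. Append to $M_1$ the table $(d(s_1,z))_{z\in G}$. The table
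depends only on $s_1$ and takes at most $2k$ bits. From his signal and the
longer statement Bob can compute the old $Z$, and then read $D$ from the table.
Apply Lemma \ref{l:gain}, with $\mathcal F$ and $\mathcal F'$ Bob's old and new
information and with $\mathcal G$ generated by $s_1$ and the old $Z$. It shows
that the variance of Bob's posterior rises by more than
$\delta\varepsilon^2/4$.

The variance of a random variable with values in $[0,1]$ is at most $1/4$.
Hence the construction stops after fewer than $1/(\delta\varepsilon^2)$ steps,
and $\ell_1\leq 2k/(\delta\varepsilon^2)\leq4/(\delta\varepsilon^3)$.
\end{proof}

\bigskip

The steps of the proof belong to the design of the rule; in the round itself
Alice speaks once. Each step requires only the computation of conditional
probabilities.

For an illustration, let Alice be an analyst and Bob a market maker who prices
an asset that pays $1$ on $\Gamma$. Both have private information, of any
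complexity. The analyst can publish one report, of bounded length, such that
when she later sees the price, and infers from it all she can about the market
maker's information, she is unlikely to think the asset mispriced by more than
$\varepsilon$.

Agreement should not be mistaken for pooling of information. If the signals are
two independent fair bits and $\Gamma$ is the event that they are equal, then
the agents agree on $1/2$ without saying anything, although together they know
whether $\Gamma$ holds. The classical dialogue has the same limitation.

\section{Consensus\label{s:consensus}}

With a third agent, the first speaker hears more than a number after she has
spoken: she also hears the whole statement of the second speaker. To raise her
objections in advance she needs a table with an entry for every such statement,
and this table is exponentially longer than the statement itself. Define
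\[
\tow_0(x)=x,\qquad \tow_{h+1}(x)=2^{\tow_h(x)} .
\]

\begin{proposition}\label{p:upper}
For every information structure with $N$ agents there is a round that reaches
$(\varepsilon,\delta)$-consensus and has length at most
\[
\tow_h\left(\frac{12}{\delta\varepsilon^{3}}\right),\qquad\text{where }
h=\min\left\{N-2,\left\lfloor\frac{1}{\delta\varepsilon^{2}}\right\rfloor\right\}.
\]
\end{proposition}

\begin{proof}
Start with $M_1,\dots,M_{N-1}$ empty. Given the current rules of these agents,
let $B=\Prob(\Gamma\mid s_N,M_1,\dots,M_{N-1})$ and let agent $N$ state its
rounded value $Z$. Then $Q_N=B$ is within $\varepsilon/2$ of $Z$. If
$\Prob(|Q_i-Z|>\varepsilon)\leq\delta$ for every $i<N$, stop.

Otherwise, choose an agent $i<N$ for whom this fails. Her objection has the form
\[
D=d(s_i,M_1,\dots,M_i,W),\qquad W=(M_{i+1},\dots,M_{N-1},Z),
\]
where again $d=0$ on arguments of probability zero. Let her append to $M_i$ the
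table of the values $d(s_i,M_1,\dots,M_i,w)$ for all
$w\in\{0,1\}^{\ell_{i+1}+\dots+\ell_{N-1}}\times G$. She can compute this table
when her turn comes. The other agents among $1,\dots,N-1$ keep their rules and
ignore the new table, so that they say exactly what they said before. Agent $N$
thus loses no information. He can reconstruct the old $W$, and then read $D$
from the table. By Lemma \ref{l:gain} the variance of his posterior rises by
more than $\delta\varepsilon^2/4$. So there are fewer than
$1/(\delta\varepsilon^2)$ steps in all.

It remains to count bits. Put $A=4/(\delta\varepsilon^3)\geq4$. Lengths only
increase during the construction, and so the final lengths satisfy
\[
\ell_i\leq\frac{2k}{\delta\varepsilon^2}\,2^{\ell_{i+1}+\dots+\ell_{N-1}}
\leq A\,2^{\ell_{i+1}+\dots+\ell_{N-1}}\qquad(i<N).
\]
Let $n$ be the number of agents $i<N$ with $\ell_i>0$; then $n\leq h+1$. Define
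$U_1=A$ and $U_{j+1}=(A+1)2^{U_j}$. By induction, the last $j$ of these $n$
agents use at most $U_j$ bits together. Since $3(A+1)\leq4^{A}\leq4^{U_j}$, we
have $3U_{j+1}\leq2^{3U_j}$, and hence $3U_{h+1}\leq\tow_h(3A)$. Agent $N$ uses
$\lceil\log_2k\rceil\leq A$ bits, so the length of the round is at most
$U_{h+1}+A\leq\tow_h(3A)$.
\end{proof}

\bigskip

The tables grow only because the agents hear one another. Suppose instead that
agents $1,\dots,N-1$ send simultaneous private reports to agent $N$, the chair,
who announces a single number $Z$. The final posterior of agent $i<N$ is then
$\Prob(\Gamma\mid s_i,Z)$.

\begin{proposition}\label{p:private}
For every information structure and every $N$ there are private reports of
total length at most $4/(\delta\varepsilon^3)$ such that, when the chair
announces his rounded posterior $Z$, the final posterior of each agent is within
$\varepsilon$ of $Z$ with probability at least $1-\delta$.
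\end{proposition}

\begin{proof}
Start with empty reports. As long as the conclusion fails for some agent $i<N$,
write her objection as $d(s_i,Z)$ and append $(d(s_i,z))_{z\in G}$ to her
report. This takes at most $2k$ bits and, by Lemma \ref{l:gain}, raises the
variance of the chair's posterior by more than $\delta\varepsilon^2/4$.
\end{proof}

\subsection{Necessity of the Tower\label{s:tower}}

One might suspect that the construction of Proposition \ref{p:upper} is
wasteful. A speaker could randomize, or word her statement so as not to disturb
those who spoke before her. The next result covers all such devices.

\begin{proposition}\label{p:lower}
Let $N\geq2$, $\varepsilon\leq10^{-7}N^{-3}$, and $\delta\leq10^{-4}N^{-2}$.
There is an information structure with $N$ agents and independent signals in
which every round that reaches $(\varepsilon,\delta)$-consensus has
\[
\ell_1\geq\tow_{N-2}\left(\frac{1}{10^{6}N^{2}\varepsilon}\right).
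\]
\end{proposition}

For a given $N$ the failure probability may stay fixed as $\varepsilon\to0$.
In particular, two agents need at least order $1/\varepsilon$ bits at a
constant $\delta$. For comparison, the lower bound of Aaronson (2005), which
allows any number of rounds, is of order $\log(1/\varepsilon)$.

Let $C_N(\varepsilon)$ be the least length that suffices for
$(\varepsilon,\varepsilon)$-consensus in every information structure with $N$
agents. Propositions \ref{p:upper} and \ref{p:lower} give the result announced
at the outset.

\begin{corollary}\label{c:main}
If $\varepsilon\leq10^{-7}N^{-3}$, then
\[
\tow_{N-2}\left(\frac{1}{10^{6}N^{2}\varepsilon}\right)\leq C_N(\varepsilon)
\leq\tow_{N-2}\left(\frac{12}{\varepsilon^{4}}\right).
\]
Moreover, $\sup_NC_N(\varepsilon)$ is finite. As $\varepsilon\to0$ it lies
between towers whose heights are of orders $\varepsilon^{-1/3}$ and
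$\varepsilon^{-3}$.
\end{corollary}

For the last lower bound take $N=\lfloor(10^7\varepsilon)^{-1/3}\rfloor$.

In the structure behind Proposition \ref{p:lower}, the signal of the last agent
is a number that he cannot avoid disclosing. The signal of every other agent is
a table, with one entry for each possible signal of the next speaker. Only the
entry at the next speaker's actual signal matters, but she must speak before
learning which entry this is. If the next speaker is going to disclose his
signal, she must therefore disclose her whole table. The need to disclose thus
travels backward from the last speaker to the first, while the number of
possible tables grows exponentially at each step.\footnote{For $N=2$ this is a
variant of the index problem of one-way communication; see Kremer, Nisan, and
Ron (1999). Forcing one exponential after another is the plan of the lower bound
of Gowers (1997) for Szemer\'edi's regularity lemma, and keeping the loss per
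level additive is a feature of the proof by Moshkovitz and Shapira (2016). The
closest tower bound that we know is that of Garbe and Hladk\'y (2024), for
partitions of a graph that make the degrees between most pairs of parts nearly
constant. In our terms it corresponds, roughly, to two agents who speak
\emph{simultaneously}. In a round each statement may depend on the earlier ones,
and by Proposition \ref{p:two} this removes the tower for two agents.}

An agent could keep two of her tables indistinguishable if they led her to the
same posterior. To prevent this we use tables whose differences are far from
being constant.

\begin{lemma}\label{l:tables}
Let $0<\tau\leq1/100$, and let $J$ be a set of size $n$ with
$2^{\tau n}\geq2/\tau$. There is a set of $\lceil2^{\tau n}\rceil$ functions
from $J$ to $[0,1]$ such that, for any two distinct members $s,s'$ and every
real $t$,
\begin{equation}\label{eq:spread}
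\bigl|\{j\in J:|s(j)-s'(j)-t|\leq3\tau\}\bigr|\leq24\tau n .
\end{equation}
\end{lemma}

\begin{proof}
Choose all the values of all the functions independently and uniformly in
$[0,1]$. For a given pair of functions, the $n$ differences $s(j)-s'(j)$ are
independent, lie in $[-1,1]$, and have a density bounded by $1$. Every
subinterval of $[-1,1]$ of length at most $6\tau$ is contained in one of the
intervals
\[
[-1+6\tau a,\,-1+6\tau(a+2)],\qquad a=0,1,\dots,\lfloor1/(3\tau)\rfloor ,
\]
of which there are at most $1/\tau$. The number $X$ of differences that fall in
a given one of these intervals is binomial, with mean at most $12\tau n$. Hence
\[
\Prob(X\geq24\tau n)\leq2^{-24\tau n}\,\E[2^X]\leq2^{-24\tau n}e^{12\tau n}
\leq2^{-6\tau n}.
\]
There are at most $2\cdot2^{2\tau n}$ pairs. The probability that
(\ref{eq:spread}) fails for some pair and some $t$ is thus at most
$(2/\tau)2^{-4\tau n}<1$. Finally, (\ref{eq:spread}) with $t=0$ shows that the
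functions are distinct.
\end{proof}

\bigskip

\begin{proof}[Proof of Proposition \ref{p:lower}]
Put
\[
\tau=\frac{1}{100N},\qquad m=\left\lfloor\frac{\tau}{16\varepsilon}\right\rfloor,
\qquad\eta=\frac{1}{8m}.
\]
The assumptions give $m\geq\tau/(32\varepsilon)\geq N$, and
\begin{equation}\label{eq:param}
\delta\leq\tau^2,\qquad\eta\tau\geq2\varepsilon .
\end{equation}

\emph{The structure.} Let $S_N=\{1,\dots,m\}$. For $i=N-1,\dots,1$, let $S_i$
be the set of functions on $J=S_{i+1}$ given by Lemma \ref{l:tables}. To check
that the lemma applies, put $x_i=\tau|S_i|/2$. Then
\[
x_N\geq\frac{\tau^2}{64\varepsilon}\geq\frac{1}{10^6N^2\varepsilon}\geq10N,
\]
and so $2^{x_N}\geq200N=2/\tau$. If $2^{x_{i+1}}\geq2/\tau$, then the lemma
applies to $S_{i+1}$ and yields
\begin{equation}\label{eq:growth}
x_i\geq\frac{\tau}{2}\,2^{2x_{i+1}}\geq2^{x_{i+1}} ;
\end{equation}
in particular $2^{x_i}\geq2/\tau$, and the induction continues.

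The signals $s_i\in S_i$ are independent and uniform. A state consists of the
signals and one more bit, which says whether $\Gamma$ holds, and
\begin{equation}\label{eq:gamma}
\Prob(\Gamma\mid s_1,\dots,s_N)=\frac{s_N}{2m}+\eta\sum_{i=1}^{N-1}s_i(s_{i+1}).
\end{equation}
The right-hand side is in $[0,1]$ because $m\geq N$.

\emph{The posteriors.} Fix a round that reaches
$(\varepsilon,\delta)$-consensus, and write $H_i=(M_0,\dots,M_i)$. Given $M_0$
and the signals, the probability of a sequence of statements is a product of
one factor for each speaker, and the factor of a speaker involves no signal but
her own. This has the following consequences.

(i) Given $M$, the signals are independent. The conditional distribution $P_i$
of $s_i$ given $M$ is also its conditional distribution given $H_i$.

(ii) For $i<N$, given $H_i$, the signal $s_{i+1}$ is uniform, and $s_i$ is
independent of the pair $(s_{i+1},M)$.

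Given the signals, $\Gamma$ is independent of $M$. So by (i) and
(\ref{eq:gamma}), the final posterior of agent $i$ when her signal is $s$ equals
\begin{align}
Q_i(s)&=c_i+\eta\sum_{j\in S_{i+1}}P_{i+1}(j)\,s(j)+\eta\,g_i(s)\qquad(i<N),
\label{eq:Qi}\\
Q_N(s)&=c_N+\frac{s}{2m}+\eta\,g_N(s).\label{eq:QN}
\end{align}
Here $c_i$ depends on $M$ but not on $s$, while $g_1=0$ and
\[
g_i(s)=\sum_{u\in S_{i-1}}P_{i-1}(u)\,u(s)\in[0,1]\qquad(i>1).
\]
Note that the function $g_i$ is determined by $H_{i-1}$, and so cannot depend on
what agent $i+1$ will say.

Given $H_i$, draw a second signal $s_i'$ from $P_i$, independently of everything
else. Then $(s_i',M)$ has the same distribution as $(s_i,M)$. Each of $Q_i(s_i)$
and $Q_i(s_i')$ is therefore within $\varepsilon$ of $Z$ with probability at
least $1-\delta$, and the event
$E_i=\{|Q_i(s_i)-Q_i(s_i')|>2\varepsilon\}$ satisfies
\begin{equation}\label{eq:copy}
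\Prob(E_i)\leq2\delta\leq2\tau^2 .
\end{equation}

Say that agent $i$ is \emph{exposed} if $P_i(s)\geq1-\tau$ for some $s$, and
\emph{hidden} otherwise; this is determined by $H_i$. Let $v_i$ be the
probability that she is hidden. When she is hidden,
\begin{equation}\label{eq:differ}
\Prob(s_i\neq s_i'\mid H_i)=1-\sum_sP_i(s)^2\geq1-\max_sP_i(s)>\tau .
\end{equation}

\emph{The last agent is usually exposed.} If $s\neq s'$, then (\ref{eq:QN})
gives
\[
|Q_N(s)-Q_N(s')|\geq\frac{1}{2m}-\eta=3\eta>2\varepsilon .
\]
Thus $\tau v_N\leq\Prob(E_N)$ by (\ref{eq:differ}), and $v_N\leq2\tau$ by
(\ref{eq:copy}).

\emph{Exposure travels backward.} Let $i<N$, and let $r$ be the conditional
probability, given $H_i$, that agent $i+1$ is exposed. Condition on $H_i$ and on
$s_i=s$ and $s_i'=s'$, where $s\neq s'$. By (ii), the signal $s_{i+1}$ is still
uniform, and the distribution of $(s_{i+1},M)$ is the same as given $H_i$ alone.
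The number $t=g_i(s')-g_i(s)$ is now fixed, and (\ref{eq:Qi}) gives
\begin{equation}\label{eq:gap}
Q_i(s)-Q_i(s')=\eta\Bigl(\sum_{j}P_{i+1}(j)\,[s(j)-s'(j)]-t\Bigr).
\end{equation}
Consider the two conditions
\[
P_{i+1}(s_{i+1})\geq1-\tau\qquad\text{and}\qquad
|s(s_{i+1})-s'(s_{i+1})-t|>3\tau .
\]
The first has probability at least $(1-\tau)r\geq r-\tau$, because $P_{i+1}$ is
the distribution of $s_{i+1}$ given $M$. The second fails with probability at
most $24\tau$, by (\ref{eq:spread}). So both hold with probability at least
$r-25\tau$.

Suppose that they do. Since $s-s'$ takes values in $[-1,1]$, the first
condition puts the sum in (\ref{eq:gap}) within $2\tau$ of
$s(s_{i+1})-s'(s_{i+1})$. The second condition and (\ref{eq:param}) then give
$|Q_i(s)-Q_i(s')|>\eta\tau\geq2\varepsilon$. We have shown that
\[
\Prob(E_i\mid H_i,s_i,s_i')\geq\max\{r-25\tau,0\}\quad\text{whenever }
s_i\neq s_i' .
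\]
Take expectations, and use (\ref{eq:copy}) and (\ref{eq:differ}):
\begin{align*}
2\tau^2&\geq\tau\,\E\bigl[\mathbf 1_{\{i\text{ hidden}\}}\max\{r-25\tau,0\}\bigr]\\
&\geq\tau\bigl[\Prob(i\text{ hidden and }i+1\text{ exposed})-25\tau\bigr].
\end{align*}
The probability in the last line is thus at most $27\tau$, and so
$v_i\leq v_{i+1}+27\tau$.

\emph{The first statement is long.} Adding up, $v_1\leq27N\tau=0.27$. Hence the
most likely value of $s_1$ given $(M_0,M_1)$ is the true one with probability at
least $0.73\,(1-\tau)>1/2$. On the other hand, for each value of $M_0$ this
guess takes at most $2^{\ell_1}$ values, and $s_1$ is uniform and independent of
$M_0$. The guess is therefore correct with probability at most
$2^{\ell_1}/|S_1|$. Consequently,
\[
\ell_1\geq\log_2|S_1|-1\geq2x_2-1\geq x_2\geq\tow_{N-2}(x_N),
\]
where the last inequality is by (\ref{eq:growth}). Since
$x_N\geq1/(10^6N^2\varepsilon)$, this proves the proposition.
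\end{proof}

\bigskip

\noindent\textbf{Remarks.} \emph{(a)} Proposition \ref{p:lower} does not need a
public consensus value. It holds under the pairwise requirement of Aaronson
(2005), that $\Prob(|Q_i-Q_j|>\varepsilon)\leq\delta$ for all $i$ and $j$.
Consensus was used only for (\ref{eq:copy}). For $j\neq i$ the triples
$(s_i,s_j,M)$ and $(s_i',s_j,M)$ have the same distribution, by (i), and so
$Q_j$ can take the place of $Z$ there.

\emph{(b)} Choosing the order of the speakers to suit the information structure
does not remove the tower. Draw a permutation of the agents uniformly, include
it in every signal, and assign the roles in (\ref{eq:gamma}) accordingly. Any
order fixed before the signals are drawn matches the roles with probability
$1/N!$. Conditioning on this event shows that the bound of Proposition
\ref{p:lower} holds for every order when $\delta\leq10^{-4}N^{-2}/N!$.

\emph{(c)} We have determined the number of exponentials, but not the polynomial
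under them. For two agents and a small fixed $\delta$, the optimal length lies
between orders $1/\varepsilon$ and $1/\varepsilon^{3}$. We also do not know
whether the height $N-2$ is needed when $\delta$ is a constant independent of
$N$.

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.8em}\setlength{\itemindent}{-1.8em}}
\item Aaronson, S. (2005), ``The Complexity of Agreement,'' \emph{Proceedings of
the 37th ACM Symposium on Theory of Computing}, 634--643.

\item Aumann, R. J. (1976), ``Agreeing to Disagree,'' \emph{Annals of
Statistics} 4, 1236--1239.

\item Bedaywi, M., S. Emmons, N. Haghtalab, and S. Russell (2026),
``Computationally Efficient Collaborative Communication via Regularity-Based
Coarsening,'' arXiv:2608.05327.

\item Collina, N., S. Goel, V. Gupta, and A. Roth (2025), ``Tractable Agreement
Protocols,'' \emph{Proceedings of the 57th ACM Symposium on Theory of
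Computing}; arXiv:2411.19791.

\item Frieze, A. and R. Kannan (1999), ``Quick Approximation to Matrices and
Applications,'' \emph{Combinatorica} 19, 175--220.

\item Garbe, F. and J. Hladk\'y (2024), ``A Tower Lower Bound for the Degree
Relaxation of the Regularity Lemma,'' arXiv:2410.05023.

\item Geanakoplos, J. D. and H. M. Polemarchakis (1982), ``We Can't Disagree
Forever,'' \emph{Journal of Economic Theory} 28, 192--200.

\item Gowers, W. T. (1997), ``Lower Bounds of Tower Type for Szemer\'edi's
Uniformity Lemma,'' \emph{Geometric and Functional Analysis} 7, 322--337.

\item Hart, S. and Y. Rinott (2020), ``Posterior Probabilities: Dominance and
Optimism,'' \emph{Economics Letters} 194, 109352; arXiv:2209.11601.

\item H\'ebert-Johnson, \'U., M. P. Kim, O. Reingold, and G. N. Rothblum (2018),
``Multicalibration: Calibration for the (Computationally-Identifiable) Masses,''
\emph{Proceedings of the 35th International Conference on Machine Learning},
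1939--1948.

\item Kremer, I., N. Nisan, and D. Ron (1999), ``On Randomized One-Round
Communication Complexity,'' \emph{Computational Complexity} 8, 21--49.

\item Moshkovitz, G. and A. Shapira (2016), ``A Short Proof of Gowers' Lower
Bound for the Regularity Lemma,'' \emph{Combinatorica} 36, 187--194.

\item Parikh, R. and P. Krasucki (1990), ``Communication, Consensus, and
Knowledge,'' \emph{Journal of Economic Theory} 52, 178--189.
\end{list}

\end{document}
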